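\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EQ}{\mathbb{E}^{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\title{\Large\bf An optimal stopping problem for self-similar\\ fragmentation processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kyprianou and Pardo solved an optimal stopping problem over the stopping lines of a conservative homogeneous fragmentation, under moment, drift and discounting conditions. We remove these conditions and treat self-similar fragmentations of every index, allowing erosion and loss of mass. The problem is then two-dimensional. We show that it is optimal to stop a block when its premium crosses a curve depending on its mass, we characterise the curve as the unique continuous solution of a single equation, and we give a formula for the value. The curve is found in closed form in three regimes. The same proof solves the perpetual integral option for a L\'evy process with arbitrary jumps in both directions.
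\end{abstract}

\section{Self-similar fragmentation processes}

Fragmentation processes describe an object that falls apart at random, with different pieces evolving independently; the standard reference is Bertoin \cite{Bbook}. Kyprianou and Pardo \cite{KP} used them to pose an optimal stopping problem in which each piece is stopped at a time of its own. They solved it for homogeneous fragmentations, in which the rate of splitting does not depend on size. They assumed that mass is conserved, that the logarithm of the tagged fragment has finite mean, that a drift parameter exceeds this mean, and that the discount rate is strictly positive. Our aim is to solve the same problem for self-similar fragmentations of any index, without these assumptions. When splitting rates depend on size, the reduction in \cite{KP} to a one-dimensional Markov process is in general lost, and their constant threshold becomes a free boundary. Theorem \ref{main} determines this boundary and the value, and Theorem \ref{explicit} computes them in several cases, one of which contains the main theorem of \cite{KP}. Our only assumption is a finiteness condition, which is necessary when there is no erosion.

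We begin with the facts that we need from Chapter 3 of \cite{Bbook}. Let $\delta\ge0$ be an erosion coefficient and let $\nu$ be a dislocation measure on
\[
\mathcal S=\Big\{\mathbf s=(s_1,s_2,\ldots): s_1\ge s_2\ge\cdots\ge0,\ \sum_i s_i\le1\Big\},
\]
so that $\nu(\{(1,0,\ldots)\})=0$ and $\int(1-s_1)\nu(\ud\mathbf s)<\infty$. We exclude the trivial case $\delta=0$, $\nu=0$. The associated homogeneous fragmentation $\Pi^0$ is an exchangeable process with values in the partitions of $\N$. Its restriction to a finite set is a right-continuous step process. Almost surely, every block $B$ at every time has an asymptotic frequency $|B|$.

Let $B^0_i(u)$ be the block of $\Pi^0(u)$ containing $i$. Then $\xi^i_u=-\log|B^0_i(u)|$ is a subordinator in the filtration of $\Pi^0$, killed at a time $\zeta^i\le\infty$. Write $(\xi,\zeta)$ for a generic copy, and define $\Phi(p)\in[-\infty,\infty)$, for $p\in\R$, by
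\[
\E[e^{-p\xi_u};\,u<\zeta]=e^{-u\Phi(p)}.
\]
For $p\ge0$ we have
\[
\Phi(p)=\delta(1+p)+\int_{\mathcal S}\Big(1-\sum_i s_i^{1+p}\Big)\nu(\ud\mathbf s),
\]
and $\Phi(p)>0$ for $p>0$. The drift of $\xi$ is $\delta$. We denote its L\'evy measure by $m$.

Fix an index $\alpha\in\R$ and an initial mass $x>0$. The self-similar fragmentation $\Pi$ is obtained by giving each integer $i$ the clock
\[
T^i_u=x^{-\alpha}\int_0^u e^{\alpha\xi^i_v}\,\ud v,\qquad u<\zeta^i.
\]
The block of $\Pi(t)$ containing $i$ is given by $B_i(T^i_u)=B_i^0(u)$ for $u<\zeta^i$, and $B_i(t)=\{i\}$ for $T^i_{\zeta^i-}\le t\le\infty$. A block $B$ has mass $x|B|$, and a block of mass $y$ evolves $y^\alpha$ times as fast as in $\Pi^0$. The homogeneous case is $\alpha=0$.

\section{Stopping lines}

We use Bertoin's notion of a stopping line \cite{Bbook}. All filtrations are taken to be right-continuous.

\begin{definition}
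A stopping line is a family $\ell=(\ell(i):i\in\N)$ of $[0,\infty]$-valued random variables such that
\begin{itemize}
\item[(i)] $\ell(i)$ is a stopping time for the history of the block $B_i$;
\item[(ii)] $\ell(j)=\ell(i)$ whenever $j\in B_i(\ell(i))$.
\end{itemize}
\end{definition}

The sets $B_i(\ell(i))$ form a partition $\Pi(\ell)$ of $\N$. We list its blocks as $\Pi_n(\ell)$, $n\ge1$. We write $\ell_n$ for the time at which $\Pi_n(\ell)$ is stopped, and $\overleftarrow\Pi_n(t)$ for its ancestor at time $t\le\ell_n$.

The clock $T^i$ is adapted, continuous and strictly increasing. Hence
\[
\sigma(i)=\inf\{u<\zeta^i:T^i_u>\ell(i)\}
\]
is a stopping time for the history of $B_i^0$. It is finite exactly when $|B_i(\ell(i))|>0$, and then $\ell(i)=T^i_{\sigma(i)}$. Conversely, the clocks turn a stopping line of $\Pi^0$ into one of $\Pi$.

A stopping line may depend on the labels, so $\Pi(\ell)$ need not be exchangeable. We therefore use the many-to-one principle in the following form.

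\begin{lemma}[Many-to-one principle]\label{mto}
Let $\ell$ be a stopping line. Let $F(i)\ge0$, $i\in\N$, be random variables that take a common value $F_n$ on each block $\Pi_n(\ell)$ and vanish on blocks of zero frequency. Then
\[
\E\Big[\sum_n|\Pi_n(\ell)|F_n\Big]\le\sup_i\E[F(i)].
\]
Equality holds if the law of $(F(i),|B_i(\ell(i))|)$ does not depend on $i$.
\end{lemma}

\begin{proof}
We have
\[
\frac1k\sum_{i\le k}F(i)=\sum_nF_n\,\frac{\sharp(\Pi_n(\ell)\cap\{1,\ldots,k\})}{k}.
\]
Fatou's lemma, applied to the sum over $n$ and then to the expectation, gives the inequality. For the equality, replace $F(i)$ by $(F(i)\wedge\eps^{-1})\ind_{\{|B_i(\ell(i))|>\eps\}}$. At most $1/\eps$ blocks now contribute, so we may let $k\to\infty$ by bounded convergence. Then let $\eps\downarrow0$ by monotone convergence.
\end{proof}

\section{An optimal stopping problem}

Let $\gamma>0$, $\theta\ge0$, $q\ge0$ and $c>0$. The problem is to find
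\begin{equation}\label{problem}
V(x,c)=\sup_\ell\E\Big[\sum_{n\ge1}\Big(c+\int_0^{\ell_n}e^{-\gamma\theta t}|\overleftarrow\Pi_n(t)|^{-\gamma}\,\ud t\Big)|\Pi_n(\ell)|^{1+\gamma}e^{-q\ell_n}\Big]
\end{equation}
and a stopping line that attains it. Blocks of zero frequency contribute nothing. For $\alpha=0$ this is the problem of \cite{KP}, where it describes the sale of crushed rock at a premium that depends on the history of each piece. In that picture, $\alpha>0$ means that small pieces are harder to break, and $\alpha<0$ that they are easier to break.

We first reduce (\ref{problem}) to a problem for one particle. Put $\lambda=q+\gamma\theta$ and, for $u<\zeta$,
\begin{gather*}
X_u=xe^{-\xi_u},\qquad T_u=\int_0^uX_v^{-\alpha}\,\ud v,\qquad M_u=e^{\gamma\xi_u-\gamma\theta T_u},\\
A_u=\int_0^uM_v\,\ud T_v,\qquad Z_u=\frac{c+A_u}{M_u}.
\end{gather*}
We call $Z$ the premium. The reward of the tagged fragment is
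\[
R_u=e^{-qT_u-\gamma\xi_u}(c+A_u)=e^{-\lambda T_u}Z_u\quad (u<\zeta),\qquad R_u=0\quad(u\ge\zeta).
\]
Let $(\F_u)$ be the canonical filtration of $\xi$ and let $\TT$ be the set of its $[0,\infty]$-valued stopping times. This set does not depend on $x$.

\begin{lemma}\label{reduction}
We have $V(x,c)=\sup_{\sigma\in\TT}\E[R_\sigma]$. Moreover, applying a rule $\sigma\in\TT$ to each $\xi^i$ defines a stopping line with expected reward $\E[R_\sigma]$.
\end{lemma}

\begin{proof}
Let $R^i$ be the process $R$ built from $\xi^i$. By the change of variable $t=T^i_u$, the sum in (\ref{problem}) is $\sum_n|\Pi_n(\ell)|F_n$ with $F(i)=R^i_{\sigma(i)}$.

Given $\sigma\in\TT$, put $\sigma(i)=\sigma(\xi^i)$ if this is less than $\zeta^i$, and $\sigma(i)=\infty$ otherwise. If $j\in B^0_i(\sigma(i))$, then $i$ and $j$ share a block until slightly after $\sigma(i)$, so $\sigma(j)=\sigma(i)$. We thus obtain a stopping line. Exchangeability of $\Pi^0$ and Lemma \ref{mto} show that its expected reward is $\E[R_\sigma]$.

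For an arbitrary line, put $\sigma_k=k\wedge2^{-k}(\lfloor2^k\sigma(i)\rfloor+1)$. Right-continuity and Fatou's lemma give $\E[R^i_{\sigma(i)}]\le\liminf_k\E[R^i_{\sigma_k}]$. The process $\xi^i$ is a killed L\'evy process in the filtration of $\Pi^0$. So backward induction on the finitely many values of $\sigma_k$ produces an optimal rule that depends on $\xi^i$ alone, whence $\E[R^i_{\sigma_k}]\le\sup_{\sigma\in\TT}\E[R_\sigma]$. Now apply Lemma \ref{mto}.
\end{proof}

In general the state of the particle is the pair $(X,Z)$. One coordinate suffices when $\alpha\lambda=0$. In that case, with $a=\alpha+\gamma$, $Y_u=\xi_u-\theta u$ and $w=cx^\alpha$,
\begin{equation}\label{W}
\begin{split}
W_u&:=X_u^\alpha Z_u=e^{-aY_u}\Big(w+\int_0^ue^{aY_v}\,\ud v\Big),\\
R_u&=x^{-\alpha}N_uW_u,\qquad\text{where } N_u=e^{-\lambda u+\alpha\xi_u}\ind_{\{u<\zeta\}},
\end{split}
\end{equation}
and we write $\sigma_y=\inf\{u<\zeta:W_u>y\}$.

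Our standing assumption is the following.

\medskip
{\bf (H):} $\lambda>0$ or $\Phi(-\alpha)>0$.
\medskip

\noindent It holds whenever $\alpha<0$, and whenever $q$ or $\theta$ is positive. Without erosion it cannot be weakened.

\begin{lemma}\label{sharp}
If $\delta=0$ and {\rm(H)} fails, then $V(x,c)=\infty$.
\end{lemma}

\begin{proof}
Here $\lambda=0$ and $\alpha\ge0$. If $\Phi(-\alpha)<0$, then
\[
\E[R_u]\ge x^{-\alpha}\int_0^ue^{-\Phi(-\alpha)v-\Phi(\gamma)(u-v)}\,\ud v\longrightarrow\infty.
\]
If $\Phi(-\alpha)=0$, then $N$ is a martingale. Under the measure with density process $N$, the process $\xi$ is a subordinator without drift or killing. Almost surely there is then a time interval of length $3y$ over which $\xi$ increases by at most $1/a$. At the end of it $W\ge3y/e>y$. Thus $\sigma_y<\infty$ almost surely under the new measure, and $\E[R_{\sigma_y}]\ge x^{-\alpha}y$ for every $y$.
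\end{proof}

From now on (H) is in force. Let $\Q$ be the law of the unkilled L\'evy process defined by
\[
\frac{\ud\Q}{\ud\P}\Big|_{\F_u}=e^{-\gamma\xi_u+\Phi(\gamma)u}\ind_{\{u<\zeta\}},
\]
whose Laplace exponent is $\Phi(\gamma+\cdot)-\Phi(\gamma)$. Put
\[
r(x)=q+\Phi(\gamma)x^\alpha,\qquad \Lambda_u=\Phi(\gamma)u+qT_u=\int_0^ur(X_v)\,\ud T_v,\qquad G_u=e^{-\Lambda_u}(c+A_u),
\]
with $G_\infty=0$. Then $\E[R_\sigma]=\EQ[G_\sigma]$, and so
\begin{equation}\label{Qproblem}
V(x,c)=\sup_{\sigma\in\TT}\EQ[G_\sigma].
\end{equation}
We use (\ref{Qproblem}) to define $V(x,c)$ for all real $c$. The change of measure also gives
\begin{align}
\EQ[e^{-\Lambda_\sigma}A_\sigma]\le\EQ\int_0^\sigma e^{-\Lambda_u}\,\ud A_u&=\E\int_0^{\sigma\wedge\zeta}e^{-\lambda T_u}\,\ud T_u,\label{num}\\
\EQ[1-e^{-\Lambda_\sigma}]&=\E\int_0^{\sigma\wedge\zeta}e^{-qT_u-\gamma\xi_u}r(X_u)\,\ud T_u.\label{den}
\end{align}
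The right side of (\ref{num}) is at most $1/\lambda$ if $\lambda>0$, and at most $x^{-\alpha}/\Phi(-\alpha)$ otherwise. Hence
\[
\Gamma:=\int_0^\infty e^{-\Lambda_u}\,\ud A_u
\]
is $\Q$-integrable. We have $e^{-\Lambda_u}A_u\le\Gamma$, and $e^{-\Lambda_u}A_u\to0$ by dominated convergence. Therefore $G$ is continuous on $[0,\infty]$, and $-|c|\le G\le|c|+\Gamma$.

For $\alpha=0$, problem (\ref{Qproblem}) is a form of the perpetual integral option. This was solved by Kramkov and Mordecki \cite{KM} for Brownian motion, and by Gapeev \cite{Ga} for compound Poisson processes with exponential jumps. Ciss\'e, Patie and Tanr\'e \cite{CPT} treat one-dimensional Feller processes with jumps in one direction. Kharroubi and Ocello \cite{KO} optimise a multiplicative reward over the stopping lines of a branching diffusion, and characterise the value as a viscosity solution. None of these results covers (\ref{problem}) for general $\alpha$, and we know of no earlier treatment of that case.

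The main idea that we borrow is to represent a reward through the running extremum of a stopping signal. It is due to Bank and El Karoui \cite{BE}; its use in optimal stopping is developed by Bank and F\"ollmer \cite{BF}, and Ferrari and Salminen \cite{FS} derive from it a boundary equation in a L\'evy investment model. Lemmas \ref{existence} and \ref{verification} below adapt this method, with full proofs.

\section{Solution of the optimal stopping problem}

We have $V(x,c)\ge c$ and $\EQ[G_\sigma]-c=\EQ[e^{-\Lambda_\sigma}A_\sigma]-c\,\EQ[1-e^{-\Lambda_\sigma}]$. So, for real $c$,
\begin{equation}\label{index}
V(x,c)=c\quad\Longleftrightarrow\quad c\ge b(x):=\sup_{\sigma}\frac{\EQ[e^{-\Lambda_\sigma}A_\sigma]}{\EQ[1-e^{-\Lambda_\sigma}]},
\end{equation}
where the supremum is over $\sigma\in\TT$ with $\Q(\sigma>0)>0$. Thus $b$ is an index of Gittins type. The next two lemmas show that it is finite and continuous.

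\begin{lemma}\label{bounds}
For all $x>0$ we have $1/r(x)\le b(x)<\infty$. If $\lambda>0$, then for every $\eps>0$ there is a constant $C_\eps$ such that
\begin{equation}\label{upper}
r(x)b(x)\le e^{(\gamma+2|\alpha|)\eps}\big(1+C_\eps x^\alpha/\lambda\big),\qquad x>0.
\end{equation}
\end{lemma}

\begin{proof}
Take $\sigma=t\wedge\inf\{u:|\xi_u|>1\}$ in (\ref{index}) and let $t\downarrow0$. By bounded convergence the ratio tends to $1/r(x)$. This is the lower bound.

Suppose that $\lambda>0$. Choose $f\in C^2(\R)$ with $0\le f\le1$, $f(0)=0$ and $f=1$ outside $(-\eps,\eps)$. Let $\mathcal A$ be the generator of the killed process $\xi$. The function $\mathcal Af$ is bounded. It is non-positive outside $[-\eps,\eps]$, where $f$ is maximal and locally constant. So $\mathcal Af\le C_\eps\ind_{[-\eps,\eps]}$ for some $C_\eps\ge0$. For bounded $\sigma$, Dynkin's formula gives
\[
0\le\E[e^{-\lambda T_\sigma}f(\xi_\sigma);\,\sigma<\zeta]=\E\int_0^{\sigma\wedge\zeta}e^{-\lambda T_u}\big(\mathcal Af(\xi_u)\,\ud u-\lambda f(\xi_u)\,\ud T_u\big).
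\]
It follows, for all $\sigma$ by monotone convergence, that
\[
\lambda\,\E\int_0^{\sigma\wedge\zeta}e^{-\lambda T_u}\ind_{\{|\xi_u|>\eps\}}\,\ud T_u\le C_\eps K,\qquad K:=\E\int_0^{\sigma\wedge\zeta}e^{-\lambda T_u}\ind_{\{|\xi_u|\le\eps\}}\,\ud u.
\]
Hence (\ref{num}) is at most $(x^{-\alpha}e^{|\alpha|\eps}+C_\eps/\lambda)K$. On the other hand, $q\le\lambda$ and $r(X_u)\,\ud T_u=(\Phi(\gamma)+qx^{-\alpha}e^{\alpha\xi_u})\,\ud u$, so (\ref{den}) is at least $e^{-(\gamma+|\alpha|)\eps}x^{-\alpha}r(x)K$. Dividing gives (\ref{upper}).

Suppose that $\lambda=0$, so that $\Phi(-\alpha)>0$. For $p\in\{-\alpha,\gamma\}$ and bounded $\sigma$,
\[
\Phi(p)\,\E\int_0^{\sigma\wedge\zeta}e^{-p\xi_u}\,\ud u=\E\big[1-e^{-p\xi_\sigma}\ind_{\{\sigma<\zeta\}}\big].
\]
With $k=\max(1,|\alpha|/\gamma)$ we have $1-e^{\alpha y}\le k(1-e^{-\gamma y})$ for $y\ge0$. So (\ref{num}) is at most $kx^{-\alpha}/\Phi(-\alpha)$ times (\ref{den}). This extends to all $\sigma$ by monotone convergence.
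\end{proof}

\begin{lemma}\label{regular}
If $\alpha\lambda=0$, then $x^\alpha b(x)$ is constant. If $\alpha\ne0$, then $b(x)=x^{-\alpha}\beta(x^{-\alpha})$, where $\beta$ is non-increasing and log-convex on $(0,\infty)$. In all cases $b$ is continuous on $(0,\infty)$, and $V$ is continuous on $(0,\infty)\times\R$.
\end{lemma}

\begin{proof}
Write $s=x^{-\alpha}$ and $J_u=\int_0^ue^{\alpha\xi_v}\ud v$, so that $T=sJ$. For $\sigma\in\TT$ put
\begin{align*}
p_\sigma(s)&=\EQ\big[e^{-\Phi(\gamma)\sigma-sqJ_\sigma};\,\sigma<\infty\big],\\
n_\sigma(s)&=\EQ\Big[\int_0^\sigma e^{-\Phi(\gamma)\sigma+(\alpha+\gamma)\xi_u}\,e^{-s(qJ_\sigma+\gamma\theta J_u)}\,\ud u;\,\sigma<\infty\Big].
\end{align*}
Then
\begin{equation}\label{beta}
V(x,c)=\sup_\sigma\{c\,p_\sigma(s)+s\,n_\sigma(s)\},\qquad x^\alpha b(x)=\beta(s):=\sup_\sigma\frac{n_\sigma(s)}{1-p_\sigma(s)}.
\end{equation}
If $\alpha=0$ then $s=1$, and if $\lambda=0$ then $p_\sigma$ and $n_\sigma$ do not depend on $s$. This proves the first claim.

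Let $\alpha\ne0$. Both $p_\sigma$ and $n_\sigma$ are Laplace transforms of positive measures on $[0,\infty)$, so they are non-increasing and log-convex. The function $1-p_\sigma$ is positive, concave and non-decreasing, so its reciprocal is also non-increasing and log-convex. These two properties pass to products and suprema, and hence to $\beta$. As $\beta$ is finite, it is continuous.

Finally, $p_\sigma$ and $n_\sigma$ are non-negative, convex and non-increasing. At each $s$ they are bounded uniformly in $\sigma$, by $1$ and $\EQ[\Gamma]/s$ respectively. They are therefore locally Lipschitz, uniformly in $\sigma$, and $V$ is continuous. When $\alpha=0$ it suffices to note that $V$ is Lipschitz in $c$.
\end{proof}

Enlarge the probability space to carry a random time $\ee$ with
\[
\Q(\ee>u\,|\,\xi)=e^{-\Lambda_u},\qquad u\ge0.
\]
It is almost surely finite. We can now state our main result.

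\begin{theorem}\label{main}
Let $\alpha\in\R$, $\gamma>0$ and $q,\theta\ge0$. Let $\nu$ and $\delta$ be arbitrary, and suppose that {\rm(H)} holds.
\begin{itemize}
\item[(i)] The function $b$ is the unique continuous function $g:(0,\infty)\to\R$ such that
\begin{equation}\label{equation}
\EQ\Big[\inf_{0\le u\le\ee}\big\{g(xe^{-\xi_u})M_u-A_u\big\}\Big]=0\qquad\text{for every }x>0.
\end{equation}
\item[(ii)] The value of {\rm(\ref{problem})} is
\[
V(x,c)=\EQ\Big[c\vee\inf_{0\le u\le\ee}\big\{b(xe^{-\xi_u})M_u-A_u\big\}\Big].
\]
\item[(iii)] The time $\inf\{u\ge0:Z_u>b(X_u)\}$ is optimal in {\rm(\ref{Qproblem})}. An optimal stopping line is
\[
\ell^*(n)=\inf\Big\{t\ge0:e^{\gamma\theta t}|B_n(t)|^\gamma\Big(c+\int_0^te^{-\gamma\theta v}|B_n(v)|^{-\gamma}\,\ud v\Big)>b\big(x|B_n(t)|\big)\Big\},
\]
where only times with $|B_n(t)|>0$ are considered.
\end{itemize}
\end{theorem}

In (\ref{equation}), $M$, $A$ and $\ee$ are those associated with the initial mass $x$, and they do not involve $g$. The infimum is at most $g(x)$, so the expectation is well defined. The equation contains no unknown other than the boundary, although the process can jump from the stopping region to the continuation region.

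We do not have a closed form for $b$ in general, but we do in the following cases. Suppose first that $\alpha\lambda=0$ and $a=\alpha+\gamma>0$. Put $\chi(p)=\lambda-\theta p+\Phi(p)$, and define a function $h$ on an interval $[0,\bar w)$ as follows. If $\theta\le\delta$, let
\begin{equation}\label{series}
h(w)=\sum_{n\ge0}\frac{w^n}{n!}\prod_{j=0}^{n-1}\chi(ja-\alpha),\qquad\bar w=\frac1{a(\delta-\theta)}\in(0,\infty].
\end{equation}
If $\theta>\delta$, then $\lambda>0$ and $\alpha=0$. The function $\chi$ is concave, with $\chi(\gamma)=q+\Phi(\gamma)>0$ and $\chi(\infty)=-\infty$, so it has a unique root $\kappa>\gamma$. Let $\P^\kappa$ have density $e^{-\kappa Y_u-\lambda u}\ind_{\{u<\zeta\}}$ on $\F_u$, and let
\begin{equation}\label{moment}
h(w)=\E^\kappa\big[(w+I)^{\kappa/\gamma}\big],\qquad I=\int_0^\infty e^{\gamma Y_u}\,\ud u,\qquad\bar w=\infty.
\end{equation}
The function (\ref{moment}) is the one used in \cite{KP}. Invariant functions given by series like (\ref{series}) appear in the work of Patie \cite{Pa}.

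\begin{theorem}\label{explicit}
Suppose that {\rm(H)} holds.
\begin{itemize}
\item[(i)] Let $\alpha=0$, or let $q=\theta=0$ and $\alpha>-\gamma$. Then $wh'(w)=h(w)$ has a unique root $w^*\in(0,\bar w)$, and
\[
b(x)=w^*x^{-\alpha},\qquad
V(x,c)=\begin{cases}b(x)\,h(cx^\alpha)/h(w^*),&0<c<b(x),\\ c,&c\ge b(x).\end{cases}
\]
\item[(ii)] If
\begin{equation}\label{myopic}
q\gamma x^{-\alpha}+(\alpha+\gamma)\Phi(\gamma)\le0,
\end{equation}
then $b(y)=1/(q+\Phi(\gamma)y^\alpha)$ for all $y\le x$. Conversely, if $m((0,\eps))>0$ for all $\eps>0$ and {\rm(\ref{myopic})} fails, then $b(x)>1/(q+\Phi(\gamma)x^\alpha)$.
\item[(iii)] If $\alpha<0$, then $x^\alpha b(x)$ increases, as $x\downarrow0$, to a limit that does not depend on $q$ or $\theta$. The limit is $1/\Phi(\gamma)$ if $\alpha\le-\gamma$. If $-\gamma<\alpha<0$, it is the root $w^*$ of part (i) for $q=\theta=0$. If $\alpha\ne0$ and $\lambda>0$, then $r(x)b(x)\to1$ as $x^\alpha\to0$.
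\end{itemize}
\end{theorem}

Take $\alpha=\delta=0$, $\nu$ conservative, $q>0$ and $\Phi'(0+)<\theta$. Then part (i) is the main theorem of \cite{KP}, and $wh'=h$ is their equation for the threshold. (The factor $e^{\gamma\theta t}$ in $\ell^*$ belongs to their process $Z^c$, but is missing from the optimal line displayed in the arXiv version.) Part (i) shows that their formula holds for all $\theta>0$ and $q\ge0$, with no moment condition.

Part (ii) exhibits a transition at $\alpha=-\gamma$. The curve $1/r$ is the myopic rule, which stops as soon as the reward has negative drift. For $\alpha<-\gamma$ it is exactly optimal for all small blocks, and for all blocks if $q=0$. For $\alpha>-\gamma$ and $m$ as in (ii), it is too low at every mass.

As an example, let blocks split into two at a uniform point, so that $\Phi(p)=p/(p+2)$. Take $\alpha=-1$, $\gamma=2$ and $q=\theta=0$. Then $h(w)=2(e^w-1-w)/w^2$ and $b(x)=w^*x$, where $w^*\approx2.149$ is the positive root of $3(e^w-1-w)=w(e^w-1)$. The myopic boundary is $2x$.

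Our proof of Theorem \ref{main} does not need $\xi$ to be monotone when $\lambda>0$. It therefore also solves the integral option of \cite{KM,Ga} with no restriction on the direction or form of the jumps.

\begin{corollary}\label{levy}
Let $U$ be a real-valued L\'evy process and let $\lambda>0$ satisfy $\rho:=\lambda-\log\E[e^{U_1}]>0$. Let $\Q$ have density $e^{U_t}/\E[e^{U_t}]$ on $\F_t$. Let $\ee$ be an independent exponential time of rate $\rho$, and put
\[
H(y)=\inf_{0\le t\le\ee}\Big\{ye^{-U_t}-\int_0^te^{-U_v}\,\ud v\Big\},\qquad Z_t=e^{U_t}\Big(c+\int_0^te^{-U_v}\,\ud v\Big).
\]
Then $\EQ[H(y)]=0$ has a unique real root $b^*$, and for $c>0$,
\[
\sup_\tau\E[e^{-\lambda\tau}Z_\tau;\,\tau<\infty]=\EQ[c\vee H(b^*)].
\]
The supremum is attained at $\inf\{t\ge0:Z_t>b^*\}$.
\end{corollary}

\section{Proof of Theorem \ref{main}}

For a continuous function $g$, put
\[
L^g_u=g(X_u)M_u-A_u,\qquad H^g=\inf_{0\le u\le\ee}L^g_u.
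\]
The process $L^g$ is right-continuous and does not depend on $c$. Moreover $L^g_0=g(x)$, and $Z_u-g(X_u)=(c-L^g_u)/M_u$.

If $\sigma$ is a stopping time, we use primes for objects built from $\xi'=\xi_{\sigma+\cdot}-\xi_\sigma$, with initial mass $X_\sigma$ and initial premium $Z_\sigma$. On $\{\sigma<\infty\}$, the definitions give $\Lambda_{\sigma+u}=\Lambda_\sigma+\Lambda'_u$, $M_{\sigma+u}=M_\sigma M'_u$ and $A_{\sigma+u}=A_\sigma+M_\sigma A'_u$. Hence
\begin{equation}\label{shift}
G_{\sigma+u}=e^{-\Lambda_\sigma}M_\sigma G'_u,\qquad L^g_{\sigma+u}=-A_\sigma+M_\sigma(L^g)'_u.
\end{equation}

The proof consists of three lemmas. The first gives an optimal time for every real $c$. The second shows, by varying $c$, that $b$ solves (\ref{equation}). The third shows that any continuous solution gives the value and equals $b$.

\begin{lemma}\label{snell}
For every real $c$, the Snell envelope of $G$ under $\Q$ is
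\[
S_u=e^{-\Lambda_u}M_uV(X_u,Z_u),
\]
and $\tau_c=\inf\{u\ge0:L^b_u\le c\}$ attains the supremum in {\rm(\ref{Qproblem})}.
\end{lemma}

\begin{proof}
We work in the completed filtration. This does not change $V$, since each of its stopping times is almost surely equal to an element of $\TT$. We use the following classical result \cite[Appendix D, Theorem D.12]{KS}. If an adapted process is non-negative and continuous on $[0,\infty]$ and has an integrable supremum, then the first time at which it meets its right-continuous Snell envelope is optimal. This applies to $G+|c|$, and hence to $G$.

Fix $u$. If stopping is restricted to a finite grid starting at $u$, then backward induction and (\ref{shift}) show that the optimal conditional reward is $e^{-\Lambda_u}M_u$ times the corresponding grid value at $(X_u,Z_u)$. Now let the grid fill $[u,\infty)$. Since $G$ is dominated and uniformly continuous on $[0,\infty]$, we obtain the stated formula almost surely. By Lemma \ref{regular} its right side is right-continuous, so the formula holds for all $u$ simultaneously.

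Since $G_u=e^{-\Lambda_u}M_uZ_u$, it follows from (\ref{index}) that $S_u=G_u$ if and only if $Z_u\ge b(X_u)$, that is, $L^b_u\le c$.
\end{proof}

\begin{lemma}\label{existence}
The function $b$ solves {\rm(\ref{equation})}.
\end{lemma}

\begin{proof}
Write $H=H^b$. It is integrable, because $-A_\ee\le H\le b(x)$ and $\EQ[A_\ee]=\EQ[\Gamma]$. The function $V(x,\cdot)$ is convex. Using the time $\tau_c$ with another initial premium $\tilde c$ gives
\[
V(x,\tilde c)\ge V(x,c)+(\tilde c-c)\,\EQ[e^{-\Lambda_{\tau_c}}].
\]
So $\EQ[e^{-\Lambda_{\tau_c}}]=\Q(\tau_c\le\ee)$ is a subgradient at $c$. By right-continuity,
\[
\{H<c\}\subseteq\{\tau_c\le\ee\}\subseteq\{H\le c\}.
\]
Hence $\partial_cV(x,c)=\Q(H\le c)$ for all but countably many $c$.

For $c<0$ we have
\[
0\le V(x,c)\le\EQ\Big[\sup_ue^{-\Lambda_u}(c+A_u)^+\Big]\le\EQ\int_0^\infty\ind_{\{A_u>-c\}}e^{-\Lambda_u}\,\ud A_u,
\]
and the last term tends to $0$ as $c\to-\infty$. Integrating the derivative from $-\infty$ therefore gives $V(x,c)=\EQ[(c-H)^+]$. At $c=b(x)$ this reads $b(x)=b(x)-\EQ[H]$.
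\end{proof}

\begin{lemma}\label{verification}
Let $g$ be a continuous solution of {\rm(\ref{equation})}. Then, for every real $c$, we have $V(x,c)=\EQ[c\vee H^g]$, and $\sigma^*=\inf\{u\ge0:L^g_u<c\}$ is optimal. Moreover $g=b$.
\end{lemma}

\begin{proof}
Write $H=H^g$. It is bounded above and has mean zero, so it is integrable. For $\sigma\in\TT$ put $H_\sigma=\inf_{\sigma\le u\le\ee}L^g_u$ on $\{\sigma<\ee\}$. This event has conditional probability $e^{-\Lambda_\sigma}$ given $\F_\sigma$. Given $\F_\sigma$ and this event, $(\xi',\ee-\sigma)$ has the law of $(\xi,\ee)$ for the initial mass $X_\sigma$. By (\ref{shift}), and by (\ref{equation}) at the point $X_\sigma$,
\[
\EQ\big[(c-H_\sigma)\ind_{\{\sigma<\ee\}}\,\big|\,\F_\sigma\big]=e^{-\Lambda_\sigma}(c+A_\sigma)=G_\sigma.
\]
Since $H_\sigma\ge H$, we also have
\begin{equation}\label{pathwise}
(c-H_\sigma)\ind_{\{\sigma<\ee\}}\le(c-H)^+.
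\end{equation}
The right side is integrable, so we may take expectations to obtain $\EQ[G_\sigma]\le\EQ[(c-H)^+]$.

For $\sigma=\sigma^*$ there is equality in (\ref{pathwise}) almost surely. Indeed, $H_{\sigma^*}=H<c$ on $\{\sigma^*<\ee\}$, while $H\ge c$ on $\{\sigma^*>\ee\}$, and $\Q(\sigma^*=\ee)=0$. Thus $\sigma^*$ is optimal and
\[
V(x,c)=\EQ[(c-H)^+]=\EQ[c\vee H]-\EQ[H]=\EQ[c\vee H].
\]

It follows that $V(x,c)=c$ if and only if $H\le c$ almost surely. By (\ref{index}), $b(x)$ is therefore the essential supremum of $H$. Clearly $H\le g(x)$. If $c<g(x)$, then $\sigma^*>0$ by right-continuity, so
\[
\Q(H\ge c)\ge\Q(\ee<\sigma^*)=\EQ[1-e^{-\Lambda_{\sigma^*}}]>0.
\]
Hence the essential supremum is $g(x)$.
\end{proof}

Lemmas \ref{regular}, \ref{existence} and \ref{verification} prove parts (i) and (ii) of Theorem \ref{main}, and the first statement of part (iii). By Lemma \ref{reduction}, applying the optimal rule to each $\xi^n$ gives an optimal stopping line. In real time this line is $\ell^*$. \qed

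\begin{proof}[Proof of Corollary \ref{levy}]
Take $\alpha=q=0$, $\gamma=1$, $\theta=\lambda$ and $\xi_t=\lambda t-U_t$. Then $\Phi(\gamma)=\rho$, $M=e^{-U}$ and $\Lambda_t=\rho t$, and the problem is (\ref{Qproblem}). The case $\lambda>0$ of Lemma \ref{bounds}, and Lemmas \ref{regular}--\ref{verification}, use only that $\xi$ is a L\'evy process with $0<\Phi(\gamma)<\infty$. They show that $b$ is constant and is the only constant solution of (\ref{equation}), and they give the value and the optimal time.
\end{proof}

\section{Proof of Theorem \ref{explicit}}

Part (i) rests on the following lemma, which uses the notation (\ref{W}).

\begin{lemma}\label{passage}
In the setting of Theorem \ref{explicit}(i), the function $h$ is positive, increasing, strictly convex and continuously differentiable on $[0,\bar w)$, and $h(w)/w\to\infty$ as $w\uparrow\bar w$. For $0<w\le y<\bar w$,
\begin{equation}\label{threshold}
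\E[R_{\sigma_y}]=x^{-\alpha}\,y\,\frac{h(w)}{h(y)}.
\end{equation}
\end{lemma}

\begin{proof}
Note that $\alpha\theta=0$, and that $\chi_0:=\chi(-\alpha)=\lambda+\Phi(-\alpha)$ is positive by (H). In each of the two cases we check the properties of $h$ and show that $Nh(W)$, stopped at $\sigma_y$, is a martingale.

Suppose that $\theta\le\delta$. The function $\chi$ is concave on $[-\alpha,\infty)$, with asymptotic slope $\delta-\theta$. So
\[
\chi(ja-\alpha)\ge\chi_0+j/\bar w\qquad\text{and}\qquad\chi(ja-\alpha)/j\to1/\bar w.
\]
Hence the coefficients $h_n$ of (\ref{series}) are positive and the radius of convergence is $\bar w$. The coefficients dominate those of $(1-w/\bar w)^{-\bar w\chi_0}$, which is read as $e^{\chi_0w}$ if $\bar w=\infty$. The properties of $h$ follow.

For $n\ge0$ and $p=na-\alpha$, the variable $N_uW_u^n$ is the product of the martingale $e^{-p\xi_u+\Phi(p)u}\ind_{\{u<\zeta\}}$ and the continuous process $e^{-\chi(p)u}(w+\int_0^ue^{aY_v}\ud v)^n$. Integration by parts shows that
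\[
N_uW_u^n-\int_0^uN_v\big(nW_v^{n-1}-\chi(na-\alpha)W_v^n\big)\,\ud v
\]
is a local martingale. Stopped at $\sigma_y$ it is a martingale, because then $W\le y$ and $\sup_{v\le u}N_v$ is integrable. For the last point, $N\le1$ if $\alpha\le0$. If $\alpha>0$, the supremum is at most $e^{\alpha\xi_u}$ for the unkilled subordinator, and $\Phi(-\alpha)$ is finite. Now multiply by $h_n$ and sum over $n$. The series for $h$ and $h'$ converge uniformly on $[0,y]$, and the integrals cancel because $(n+1)h_{n+1}=\chi(na-\alpha)h_n$.

Suppose that $\theta>\delta$, and put $p=\kappa/\gamma>1$. Since $\E^\kappa[e^{\kappa Y_u}]\le e^{-\lambda u}$, Minkowski's inequality gives
\[
\E^\kappa[I^p]^{1/p}\le\int_0^\infty e^{-\lambda u/p}\,\ud u<\infty.
\]
The properties of $h$ follow. As in \cite{KP}, splitting $I$ at time $u$ gives $\E^\kappa[(w+I)^p\,|\,\F_u]=e^{\kappa Y_u}h(W_u)$. Multiplying by the density of $\P^\kappa$ shows that $Nh(W)$ is a $\P$-martingale.

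In both cases $W$ has no upward jumps, so $W_{\sigma_y}=y$ on $\{\sigma_y<\infty\}$. Therefore
\[
h(w)=h(y)\,\E[N_{\sigma_y};\,\sigma_y\le u]+\E[N_uh(W_u);\,\sigma_y>u].
\]
The last term is at most $h(y)e^{-\chi_0u}$. Letting $u\to\infty$ gives (\ref{threshold}).
\end{proof}

\noindent{\it Part (i).} By Lemma \ref{passage}, $y/h(y)$ tends to $0$ at both ends of $(0,\bar w)$, and $yh'(y)-h(y)$ is strictly increasing. So $y/h(y)$ has a unique critical point $w^*$, which is its maximum. By Lemma \ref{regular}, $x^\alpha b(x)$ equals a constant $\beta>0$. By Theorem \ref{main}, $\sigma_\beta$ is optimal for every $w>0$.

Take $w<\min(\beta,w^*)$. If $\bar w<\infty$, then $aY_u-u/\bar w$ is non-decreasing, so (\ref{W}) gives
\[
W_u\le we^{-u/\bar w}+\bar w(1-e^{-u/\bar w})<\bar w.
\]
If we had $\beta\ge\bar w$, the optimal rule would never stop and would earn $0<c$. Hence $\beta<\bar w$. Comparing $\sigma_\beta$ with $\sigma_{w^*}$ in (\ref{threshold}) gives $\beta/h(\beta)\ge w^*/h(w^*)$, and so $\beta=w^*$. The formula for $V$ follows from (\ref{threshold}) and (\ref{index}).

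\medskip
\noindent{\it Part (ii).} The first assertion is an instance of the monotone case of optimal stopping; see Christensen and Irle \cite{CI}. Put $\phi(y)=y^\gamma r(y)$. Then
\begin{equation}\label{drift}
\ud G_u=e^{-\Lambda_u}M_u\big(1-r(X_u)Z_u\big)\,\ud T_u,\qquad r(X_u)Z_u=x^{-\gamma}\phi(X_u)e^{\gamma\theta T_u}(c+A_u).
\end{equation}
Condition (\ref{myopic}) says that $\phi'(x)\le0$. It forces $\alpha\le-\gamma$, so it also holds at every smaller mass, and $\phi$ is non-increasing on $(0,x]$. Take $c=1/r(x)$. Since $X$ is non-increasing, $r(X_u)Z_u\ge1$ for all $u$, and so $G$ is non-increasing. Thus $V(x,c)=c$, that is, $b(x)\le1/r(x)$. Lemma \ref{bounds} gives equality. The same argument applies at each $y\le x$.

For the converse, suppose that $\phi'(x)>0$, and again take $c=1/r(x)$. By the assumption on $m$, there is a point $y>0$ in its support with $\phi(xe^{-y})<\phi(x)$. This inequality and Lemma \ref{bounds} give
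\[
ce^{-\gamma y}<1/r(xe^{-y})\le b(xe^{-y}).
\]
By (\ref{index}) and continuity, $V(x',z')-z'$ is bounded below by a positive constant for $(x',z')$ near $(xe^{-y},ce^{-\gamma y})$.

Let $\sigma=t\wedge\inf\{u:\xi_u>y/2\}$. The density of $\ud G_u$ in (\ref{drift}) is bounded before $\sigma$ and tends to $0$ as $u\downarrow0$. So $\EQ[G_\sigma]=c+o(t)$ as $t\downarrow0$. Under $\Q$ the L\'evy measure of $\xi$ is $e^{-\gamma z}m(\ud z)$, which has the same support as $m$. Fix a small $\eps>0$. Consider the event that $\xi$ makes exactly one jump with size in $(y-\eps,y+\eps)$ before time $t$, and that its remaining increase up to time $t$ is less than $\eps$. There are constants $k_1,k_2>0$ such that, for all small $t$, this event has probability at least $k_1t$, and $S_\sigma-G_\sigma\ge k_2$ on it. Since $S$ is a supermartingale dominating $G$,
\[
V(x,c)\ge\EQ[S_\sigma]\ge c+o(t)+k_1k_2t>c
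\]
for small $t$. Hence $b(x)>1/r(x)$.

\medskip
\noindent{\it Part (iii).} Let $\alpha<0$, so that $s=x^{-\alpha}$ decreases to $0$ with $x$. By monotone convergence, each ratio $n_\sigma(s)/(1-p_\sigma(s))$ in (\ref{beta}) increases to the same ratio with $q=\theta=0$. Interchanging two suprema shows that $x^\alpha b(x)$ increases to its constant value for $q=\theta=0$. That value is given by part (i) if $\alpha>-\gamma$, and by part (ii) if $\alpha\le-\gamma$. The last assertion follows from Lemma \ref{bounds}, on letting $x^\alpha\to0$ and then $\eps\downarrow0$ in (\ref{upper}). \qed

\end{document}
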